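# Critical inhomogeneous random graphs in space need not have critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spatial version of the rank-1 inhomogeneous random graph, known as scale-free percolation, with weights satisfying $\mathbb P(W>w)=\varepsilon w^{-s}$. In every dimension, for an explicit open set of parameters and all small $\varepsilon$, we prove that the critical exponent for component sizes does not exist. At criticality, the component of a typical vertex has size at least $n$ with probability $n^{-\eta(\log\log n)}(\log n)^{O(1)}$, where $\eta$ is periodic and non-constant. On the torus of volume $n$, the component sizes and weights converge in $\ell^2$ to Aldous' Brownian limit along subsequences. The normalisation is $n^{\vartheta+o(1)}$, and every $\vartheta$ in an explicit interval below $2/3$ occurs.

## 1. Introduction and main results

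This paper is about the spatial analogue of the rank-1 inhomogeneous random graph. It is called *scale-free percolation* [14, 15] and, on a torus, is a *geometric inhomogeneous random graph* [10]. Fix $d\ge1$, $\alpha,\beta>0$ and a probability measure $\mu$ on $[1,\infty)$. The vertices are the points $(x,w)$ of a Poisson process on $\mathbb R^d\times[1,\infty)$ with intensity $dx\,\mu(dw)$, and $w$ is the *weight* of the vertex. Pairs of vertices are joined independently, with probability

$$1-\exp\{-\beta ww'J(x-x')\},\qquad J(x)=|x|^{-d-\alpha}.$$

Let $K$ be the component of a vertex added at the origin with a $\mu$-distributed weight, and let $\beta_c=\inf\{\beta:\mathbb P(|K|=\infty)>0\}$. We write $\mathcal G_n$ for the graph at $\beta=\beta_c$ on the torus of volume $n=L^d$, where $J$ is replaced by its periodisation $J_n(x)=\sum_{z\in\mathbb Z^d}J(x+Lz)$.

### 1.1. Our contributions

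Without geometry, the tail of the degree distribution determines the critical behaviour. Under a finite third moment condition, the largest components have size of order $n^{2/3}$ and a Brownian scaling limit [4, 1]. If the degrees have tail index $a\in(2,3)$, the order is $n^{(a-1)/a}$ [8]. Any extension of this picture to the spatial model must first settle two questions.

1. If the weights and the kernel are exact power laws, does the critical component size have a power-law tail?
2. Do the largest components of $\mathcal G_n$ grow like a fixed power of $n$?

We show that both answers can be negative. Put $\rho=\alpha/d$, and assume that

$$0<\alpha<\min(1,d/3),\qquad \mu((w,\infty))=\varepsilon w^{-s}\quad\text{for }w\ge1,\tag{1.1}$$

$$\max\Big\{\frac2{1+\rho},\frac{(2-\rho)(1-2\rho)}{(1-\rho)^2}\Big\}<s<\min\Big\{2-\rho,\frac{3(1-2\rho)}{1-\rho}\Big\}.\tag{1.2}$$

So a proportion $\varepsilon$ of the vertices have Pareto weights and the rest have weight one. The interval (1.2) is non-empty for every $\rho\in(0,1/3)$. The degrees have tail index $s(1+\rho)\in(2,3)$. Define

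$$k=\frac1\rho-2,\quad \lambda=(k+1)s-2k,\quad \Lambda=\lambda+2s-3,\quad p=\frac k\lambda-1,\quad q=\frac s\lambda,\quad P=\frac{1+q}p,\quad V=\frac{\Lambda+q}p .$$

Then $k>1$, and the four inequalities in (1.2) say, in order, that

$$\Lambda>1,\qquad \lambda>k/(k+1),\qquad \lambda<3-s,\qquad\lambda<k.\tag{1.3}$$

In particular $0<p<k$ and $P<V<\Lambda P$, so

$$\frac12<\eta_-:=\frac{P+1}{2P+1}<\eta_+:=\frac{V+\Lambda}{2V+\Lambda}.$$

**Theorem 1.1.** *Assume (1.1) and (1.2), with $\varepsilon>0$ small enough. Then $0<\beta_c<\infty$, and there is a continuous function $\eta$, with period $\log\Lambda$ and range $[\eta_-,\eta_+]$, such that at $\beta=\beta_c$,*

$$\log\mathbb P(|K|\ge n)=-\eta(\log\log n)\log n+O(\log\log n).$$

*In particular, $\log\mathbb P(|K|\ge n)/\log n$ does not converge.*

Let $|C|$ and $w(C)$ be the size and the total weight of a component $C$. Let $\zeta_1>\zeta_2>\cdots$ be the lengths of the excursions of $B(t)-t^2/2$ above its running infimum, where $B$ is a standard Brownian motion.

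**Theorem 1.2.** *Under the same assumptions there is $\kappa_\infty\in(0,1]$ with the following property. For every $\vartheta\in[(1+\eta_+)^{-1},(1+\eta_-)^{-1}]$ there are a sequence of volumes $n\to\infty$ and numbers $s_n=n^{\vartheta+o(1)}$ along which*

$$\big(s_n^{-1}(|C_i|,w(C_i)),\,i\ge1\big)\to\big((\kappa_\infty\zeta_i,\zeta_i),\,i\ge1\big)$$

*in distribution in $\ell^2(\mathbb R^2)$. Here $C_1,C_2,\dots$ are the components of $\mathcal G_n$, ranked either by weight or by size.*

Since the $\zeta_i$ are distinct, the ranking consistency of [1] follows.

**Corollary 1.3.** *Along these sequences, for each fixed $i$, the $i$th largest component of $\mathcal G_n$ is the $i$th heaviest with probability tending to one.*

For example, take $d=2$ and $\alpha=1/2$. Then (1.2) reads $8/5<s<7/4$. For $s=5/3$ we get $\Lambda=4/3$. The tail exponent oscillates between $11/19$ and $13/22$, and Aldous' limit appears with every exponent $\vartheta\in[22/35,19/30]$.

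Neither the weight tail nor the kernel has a preferred scale, so the periodicity is created by the model itself. The function $\eta$ is explicit up to a shift; see Section 2.2.

### 1.2. Relation to prior work

Scaling limits for critical rank-1 graphs are due to Aldous [4] and Aldous and Limic [5] for component weights; see [8, 11, 1] for sizes. Deijfen, van der Hofstad and Hooghiemstra [14] introduced scale-free percolation and determined when $\beta_c>0$, leaving its critical behaviour open.

The closest results for spatial models all find the Erdős–Rényi exponents. For unweighted long-range percolation with $\alpha<d/3$, Hutchcroft [19] proved that $\mathbb P(|K|\ge n)\sim cn^{-1/2}$. Caicedo and Dickson [12] obtained mean-field exponents for marked random connection models with bounded expected degrees, under a triangle condition. Erdős–Rényi scaling limits on unweighted tori are proved in [9, 13]. We know of no earlier percolation model with exact power-law inputs in which a critical exponent has been shown not to exist.

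The mechanism is as follows. A heavy vertex gains little from its short edges, because they lead repeatedly to the same nearby components. It acts at large scales with an *effective weight* of about $wr^{-\alpha}$, where $r$ is the distance at which this saturation ends. Saturation extends further when component sizes are more variable, and that variability is produced by the effective weights of lighter vertices. So there is a negative feedback between scales, with a delay. When $s<2-\rho$ the feedback overshoots. We turn this description into a closed recursion with logarithmic errors (Proposition 2.3), and then solve the recursion.

Several tools are borrowed. Differentiating in a cut-off on edge lengths, and controlling the result by correlation inequalities and a bootstrap, is Hutchcroft's method [19]. We use the tree-graph inequality of [3], a magnetisation inequality of [2], and the exit decomposition of [17], averaged over radii as in [7]. On the torus we join barely subcritical components by a rank-1 graph, as in [6], and we pass from weights to sizes by a counting process, as in [1].

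Our proof needs $\varepsilon$ to be small in order to start the oscillation. It identifies the limit of $\mathcal G_n$ only along subsequences, which correspond to the flat parts of the staircase in Lemma 2.4.

**Conjecture.** Along volumes corresponding to the interiors of the sloping parts, the rescaled component sizes of $\mathcal G_n$ converge to the limit for the rank-1 graph with i.i.d. weights of tail index $2+\lambda/k$.

### 1.3. Truncated graphs and their observables

A *model* $(Q,\mu')$, in $\mathbb R^d$ or on a torus, is the graph above with $\beta J$ replaced by a symmetric kernel $Q$ and $\mu$ by a measure $\mu'\le\mu$. Under $\mathbb E_w$ we add a vertex $(0,w)$, with component $K$ and component weight $S=w(K)$. Put $\langle F\rangle=\int w\,\mathbb E_w[F(K)]\,\mu'(dw)$. By the Mecke formula, this is the mean per unit volume of $\sum_Cw(C)F(C)$. Define

$$\chi(w)=\mathbb E_wS,\quad\chi=\langle S\rangle,\quad\phi(h)=\langle1-e^{-hS}\rangle,\quad\kappa=\frac{\langle|K|\rangle}\chi,\quad\chi^{0}=\int\mathbb E_w|K|\,\mu'(dw).$$

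When $\chi<\infty$, we measure the non-linearity of $\phi$ by the function $g$ defined through

$$\phi(u/\chi)=u\,(1-\chi g(u)).$$

Equivalently, $g(u)=\langle\Phi(uS/\chi)\rangle/(u\chi)$, where $\Phi(x)=e^{-x}-1+x$. Since $\Phi(x)/x$ increases and $\Phi(x)/x^2$ decreases, $g$ increases continuously from $0$ to $1/\chi$, the ratio $g(u)/u$ decreases, and

$$\langle S\min(1,uS/\chi)\rangle\le3\chi^2g(u),\qquad\phi'(u/\chi)\ge\chi\,(1-2\chi g(u)).\tag{1.4}$$

A *field* $f\ge0$ marks each vertex $(x,w)$ independently with probability $1-e^{-wf(x)}$. Put $f(C)=\sum_{(x,w)\in C}wf(x)$. The expected total weight of the components containing a mark is

$$X(f)=\mathbb E\sum_Cw(C)(1-e^{-f(C)})\le\|f\|_1\chi .$$

Note that $\chi(w)=w+X(wQ)$ is increasing and concave in $w$.

The weights have infinite variance, so we truncate both edge lengths and weights. Let $B_r$ be the ball of radius $r$ about the origin, put $\nu=(k+1)/2>1$, and set

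$$r_j=e^{j/\alpha},\quad m_j=r_j^d=e^{(2\nu+1)j},\quad M_j=e^{(\nu+1)j},\quad Q_j=\beta J1_{B_{r_j}},\quad\mu_j=\mu|_{[1,M_j]}.$$

The missing intensity $\tau_j=\|\beta J-Q_j\|_1$ is a constant multiple of $\beta e^{-j}$. A subscript $j$ on an observable refers to the model $(Q_j,\mu_j)$. We write $\phi_j^*$ for the function $\phi$ of $(Q_j,\mu)$, with $Q_\infty=\beta J$.

*Step $j$* has two parts. The *insertion* takes $(Q_j,\mu_j)$ to $(Q_j,\mu_{j+1})$. The *flow* then interpolates the kernel linearly from $Q_j$ to $Q_{j+1}$.

### 1.4. Notation and standard tools

Constants $c,C$ depend only on $d,\alpha,s$, and $\beta$ ranges over an interval $[\beta_-,\beta_+]$ fixed in Section 2.1. We next choose a large integer $j_0$. Constants $C_0$ may also depend on $j_0$. Finally we take $\varepsilon$ small, and put $E=\log(1/\varepsilon)$ and $E'=2E/(\Lambda-1)$.

| Symbol | Definition | Informal meaning |
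|---|---|---|
| $\gamma_j$ | $j^{-2}e^{-j}$ | slightly less than $\tau_j$ |
| $u_j$ | $g_j(u_j)=\gamma_j$ | density at which saturation starts |
| $a_j$ | $u_j=e^{-j-a_j}$ | log of the effective third moment |
| $b_j$ | $kj-a_j=\log(e^{-j}m_ju_j)$ | log of the effective weight of a vertex of weight $m_ju_j$ |
| $\Theta_j$ | $E+sj-(2-s)b_j$ | scale at which such vertices begin to matter |
| $F_j$ | $b_j-\Theta_j$ | log of their contribution to the third moment |

We use the Mecke formula and the Harris–FKG and BK inequalities for marked random connection models; see [18, 16]. We also use *domination*. Given a set of vertices found by exploring components, the unexplored vertices form a Poisson process of reduced intensity, and unexamined edges keep their law. So the unexplored graph can be embedded in a fresh copy of the model.

## 2. Proof of Theorems 1.1 and 1.2

We deduce both theorems from four results that are proved later. The first collects general inequalities and is proved in Appendix A.

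**Lemma 2.1.** *Consider a model $(Q,\mu')$ with bounded weights and $\chi<\infty$.*

*(a) With $Y(w)=\chi(w)/\chi$, we have $g(u)\le\int Y^2\min(1,uY)\,d\mu'$.*

*(b) Adding independent edges with probabilities at most $ww'\Delta(x-x')$ decreases $1/\chi$ by at most $\|\Delta\|_1$. Also, for $Q'\ge Q$,*
$$\phi_{Q'}(h)\le\phi_Q\big(h+\|Q'-Q\|_1\phi_{Q'}(h)\big).$$
*This last inequality holds for all $\mu'\le\mu$, even if $\chi=\infty$.*

*(c) Let the kernel be $Q+tD$, where $D\le1/m$ is a symmetric probability density, and let dots denote derivatives in $t$. Define $\xi$ by $\dot\chi=(1-\xi)\chi^2$. For all $u>0$ and all fields with $\|f\|_1=y$,*

$$0\le\xi\le9\chi g(\sqrt{\chi/m}),\qquad-2\chi^2g(u)^2-\xi\le\dot g(u)\le2\xi,\tag{2.1}$$

$$|\dot\kappa|\le\xi\chi,\qquad\dot\chi^0\ge(\kappa^2-\xi)\chi^2,\tag{2.2}$$

$$\frac d{dt}\frac{X(f)}\chi\ge-y\chi\Big(\xi+3\chi g(u)+\frac{y\chi}{um}\Big).\tag{2.3}$$

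*(d) If enlarging $\mu'$ multiplies $\chi$ by $1+\xi$, then $g$ changes by at most $2\xi/\chi$ and $\kappa$ by at most $\xi$.*

By direct calculation and (1.3),

$$(\nu-1)V-\Lambda=(\Lambda-1)\frac{(k+1)\lambda-k}{2(k-\lambda)}>0.\tag{2.4}$$

Fix $\nu'$ with $1+\Lambda/V<\nu'<\nu$. Put $v_j=1/(\tau_j\chi_j)$, and call $\beta$ *tuned up to $N$* if $|v_j-1|\le1/4$ for $j_0\le j\le N$. Our induction hypothesis is

$$\nu j\le b_j\le\nu'\Theta_j-(\nu-\nu')E'.\tag{H$_j$}$$

It implies that $\Theta_j\ge j$ and $b_j\le\nu\Theta_j$. Its first inequality is equivalent to $u_j\ge e^{-\nu j}$. For suitable constants, put

$$\bar g_j(u)=u+C_0\sum_{i=j_0}^ji^Ce^{-\Theta_i}\min(1,ue^{b_i}),\qquad\xi_j=e^j\bar g_j(e^{-\nu j}).$$

**Proposition 2.2.** *Suppose that $\beta$ is tuned up to $N\le\infty$ and that $(\mathrm H_j)$ holds for $j_0\le j\le N$. Then the following hold for each such $j$.*

*(i) We have $g\le C\bar g_j$ in every model $(Q,\mu')$ such that $\mu'\le\mu_{j+1}$, $Q\le2\beta J$, $Q\le\beta J$ on $B_{r_j}$, and $\chi_j\le\chi<\infty$.*

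*(ii) We have $\xi_j\le j^{-10}$. Throughout step $j$, we have $ce^j\le\chi\le Ce^j$, and $\xi\le C\xi_j$ for both the insertion and the flow.*

*(iii) Throughout step $j$, we have $|g(u_j)/\gamma_j-1|\le Cj^{-2}$. Moreover, $a_{j+1}\ge a_j-Cj^{-2}$ and $b_{j+1}\ge\nu(j+1)$.*

*(iv) For $j<l\le N+1$ and all $h>0$, we have $\phi^*_l(h)\le Cj^2(u_j+e^jh)$.*

**Proposition 2.3.** *Under the same assumptions, for $j_0\le j\le N+1$,*

$$\Big|a_j-\max\Big\{0,\ \max_{j_0\le i<j}\big[F_i-p(\Theta_i-j)_+\big]\Big\}\Big|\le C_0\log j.\tag{2.5}$$

Both propositions are proved in Section 3. The last ingredient is deterministic and is proved in Section 4.

**Lemma 2.4.** *Let $(a_j)$ be a finite or infinite sequence satisfying (2.5), and let $\varepsilon$ be small enough in terms of $j_0$ and $C_0$. Then the second inequality of $(\mathrm H_j)$ holds for each of its indices.*

*If the sequence is infinite, there is $A_*>0$ such that $a_j=\mathcal A(j)+O(\log j)$, where the implied constant may depend on $\varepsilon$. Here $\mathcal A$ is the continuous staircase which, for each $A\in A_*\Lambda^{\mathbb Z}$, equals $A$ on $[VA/\Lambda,PA]$ and has slope $p$ on $[PA,VA]$.*

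### 2.1. Locating the critical point

Choose $\beta_->0$ with $\int\min(1,\beta_-J)\le1/4$. The model with intensity $1/2$ and all weights equal to one percolates for some finite $\beta_1$; for $d=1$ this uses $\alpha<1$ [20, 15]. Put $\beta_+=3\beta_1$. By Lemma 2.1(b), each $v_j$ is continuous in $\beta$, and $v_{j_0}>5/4$ at $\beta_-$, while $v_{j_0}\le1/3$ at $\beta_+$.

Suppose that $\beta$ is tuned up to $j_0$. By concavity, $Y(w)\le wY(1)\le2w$, and $\int w^3d\mu_{j_0}\le2$ for small $\varepsilon$. So Lemma 2.1(a) gives $g_{j_0}(u)\le Cu$. On the other hand, $S\ge1$ gives $\chi g(\chi)\ge\Phi(1)$. Hence

$$e^{-\nu j_0}\le u_{j_0}\le\chi_{j_0},\qquad|a_{j_0}|\le C_0.\tag{2.6}$$

Together with Lemma 2.4, this proves $(\mathrm H_{j_0})$. Propositions 2.2(iii) and 2.3 and Lemma 2.4 now show by induction that *if $\beta$ is tuned up to $N$, then $(\mathrm H_j)$ holds for $j_0\le j\le N$.* For such $j$, Proposition 2.2(ii) gives

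$$\big|(\chi_{j+1}^{-1}-\tau_{j+1})-(\chi_j^{-1}-\tau_j)\big|\le Ce^{-j}\xi_j,\tag{2.7}$$

and so $|v_{j+1}-1-e(v_j-1)|\le Cj^{-10}$.

Suppose that a closed interval consists of parameters tuned up to $N$ and is mapped onto $[3/4,5/4]$ by $v_N$. By the last estimate, it has a closed subinterval with the same properties for $N+1$. By compactness, some $\beta_*$ is tuned up to every $N$. We work at $\beta_*$ from now on. We have

$$a_j=\mathcal A(j)+O(\log j),\qquad|\chi_j^{-1}-\tau_j|\le C\sum_{i\ge j}e^{-i}\xi_i.\tag{2.8}$$

**Lemma 2.5.** $\beta_*=\beta_c$.

*Proof.* Proposition 2.2(iv) gives $\phi_\infty^*(0+)\le Cj^2u_j\to0$. So there is no percolation at $\beta_*$.

Now fix $\beta\in(\beta_*,2\beta_*)$ and a large $j$. Consider the model with weight measure $\mu_j$ whose kernel is $\beta_*J$ on $B_{r_j}$ and $\beta J$ elsewhere, and suppose that it has finite $\chi$. For $l\ge j$, let $\tilde\chi_l$ be the value of $\chi$ when this kernel is cut off at $r_l$. We claim that

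$$1/\tilde\chi_l\ge(1-j^{-9})(\beta/\beta_*)\tau_l .$$

This is clear for large $l$. If it holds for $l+1$, then $\chi\le Ce^l$ throughout the interpolation between the cut-offs $r_l$ and $r_{l+1}$. By (2.1) and Proposition 2.2(i), we have $\xi\le C\xi_l\le j^{-9}$ there, so the claim holds for $l$.

For $l=j$, the claim contradicts $\tau_j\chi_j\to1$. Hence $(\beta J,\mu_j)$ has $\chi=\infty$.

We now use the sharpness theorem of [12]. It applies to a marked random connection model whose connection function has spatial integral bounded above and below, uniformly in the marks. It states that the critical intensities for percolation and for infinite mean component size coincide. The weights in $\mu_j$ are bounded, so $(\beta J,z\mu_j)$ percolates for every $z>1$. Rescaling space shows that $(z^{1+\rho}\beta J,\mu_j)$ percolates. Letting $z\downarrow1$ and $\beta\downarrow\beta_*$ proves the lemma. ∎

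### 2.2. The component of a typical vertex

We first compare sizes with weights. At scale $j_0$ we have $(1-\kappa)\chi=\int(w-1)\chi(w)\,d\mu_{j_0}\le C_0\varepsilon$. By (2.2) and Lemma 2.1(d), $\kappa$ changes by at most $Cj^{-10}$ in step $j$. So $\kappa\ge1/2$ throughout, and $\kappa_j$ converges to some $\kappa_\infty$. Integrating the second part of (2.2) over step $j-1$ gives $\chi_j^0\ge c\chi_j$.

For the rest of Section 2, constants may depend on $\varepsilon$.

*Proof of Theorem 1.1.* Define $\mathcal X$ by $\mathcal X(2\theta+\mathcal A(\theta))=\theta+\mathcal A(\theta)$. Its slopes are $1/2$ and $\sigma=(1+p)/(2+p)<1$, and $\mathcal X(\Lambda x)=\Lambda\mathcal X(x)$. Put $\eta(t)=e^{-t}\mathcal X(e^t)$. The ratio $\mathcal A(\theta)/\theta$ has range $[1/P,\Lambda/V]$, so $\eta$ has range $[\eta_-,\eta_+]$.

Choose $j$ with $2j+\mathcal A(j)=\log n+O(1)$. Since $|K|\le S$, Proposition 2.2(iv) and (2.8) give

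$$\mathbb P(|K|\ge n)\le2\phi_\infty^*(1/n)\le(\log n)^Ce^{-\mathcal X(\log n)}.\tag{2.9}$$

For the lower bound, let $M(h)=\mathbb E[1-e^{-h|K|}]$. At $h=u_j/\chi_j$, comparison with $(Q_j,\mu_j)$ gives

$$M(h)\ge h\chi_j^0-\langle\Phi(hS)\rangle_j=u_j(\chi_j^0/\chi_j-\chi_j\gamma_j)\ge cu_j .$$

By monotonicity and (2.8), it follows that $M(1/n)\ge(\log n)^{-C}e^{-\mathcal X(\log n)}$ for all large $n$.

Finally, $\mathbb P(|K|\ge n)\ge M(h)-h\int_0^n\mathbb P(|K|\ge x)\,dx$. Take $h=1/(nz)$, where $z$ is a power of $\log n$. Using (2.9) and $\sigma<1$, the right side is at least

$$\big[(\log n)^{-C}z^{-\sigma}-(\log n)^Cz^{-1}\big]e^{-\mathcal X(\log n)}.$$

A large enough power gives the required bound. ∎

### 2.3. $\ell^2$-convergence on the torus

We use the following result, in which $\sigma_r=\sum_ix_i^r$.

**Theorem 2.6** (Aldous [4, Proposition 4]). *For each $n$, let $(x_i)$ be a finite positive sequence, and join $i$ and $i'$ independently with probability $1-e^{-q_nx_ix_{i'}}$. Suppose that $\sigma_3/\sigma_2^3\to1$, $\max_ix_i/\sigma_2\to0$ and $q_n-1/\sigma_2\to0$. Then the ranked component weights converge in distribution in $\ell^2$ to $(\zeta_i)$.*

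*Proof of Theorem 1.2.*

*Step 1: choice of the volume.* Choose $t\in[V/\Lambda,P]$ with $\vartheta=(2t+1)/(3t+2)$, and let $A\to\infty$ through $A_*\Lambda^{\mathbb N}$. On $[VA/\Lambda,PA]$ we have $a_l=A+O(\log A)$ and $a_l-a_{l-1}\ge-Cl^{-2}$. So we can pick $l=tA+O(\sqrt A)$ in this interval with $a_l-a_{l-1}\to0$. Put

$$u=u_l,\qquad\gamma=\gamma_l,\qquad n=1/(2u^2\gamma),\qquad s_n=nu.$$

Then $s_n=n^{\vartheta+o(1)}$. Let $j$ be the largest integer with $r_j\le L/\log^2L$, so that $j=\rho(3l+2a_l)+O(\log l)$. By (2.4), we have $(\nu-1)l-a_l\ge cl$. Therefore

$$l-j\ge cl,\qquad\nu j-(l+a_l)\ge cl.\tag{2.10}$$

*Step 2: the errors beyond scale $j$ are negligible.* For any $l'$, we have $\bar g_\infty(u_{l'})\le l'^Ce^{-l'}$. Indeed, the terms with $\Theta_i<l'$ are controlled by (2.5). Each other term is at most $C_0i^Ce^{-\max(i,l')}$.

For $i\ge j$, take $l'=l+\lfloor c'i\rfloor$ with $c'$ small. Then $u_{l'}\ge e^{-\nu i}$, by (2.10) and because $\mathcal A$ is Lipschitz. Hence

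$$\sum_{i\ge j}e^{-i}\xi_i\le\gamma n^{-c}.\tag{2.11}$$

In particular, $1/\chi_j=\tau_j+o(\gamma)$.

Now follow $g(u)$ backwards from scale $l$ to scale $j$, using (2.1) and Lemma 2.1(d). As long as it stays below $2\gamma$, its total variation is at most $C\gamma^2e^l+C\gamma n^{-c}=o(\gamma)$. So $g_j(u_l)\sim\gamma_l$, and likewise $g_j(u_{l-1})\sim\gamma_{l-1}$. Both $u_{l-1}/u_l$ and $\gamma_{l-1}/\gamma_l$ tend to $e$. Since $g_j(x)/x$ is monotone in $x$,

$$g_j(vu)\sim v\gamma\qquad\text{for }v=1,2.\tag{2.12}$$

*Step 3: passage to the torus.* The expected number of vertices of $\mathcal G_n$ with weight above $M_j$ is $n^{1-s(1+\rho)/2+o(1)}\to0$. So we may replace $\mu$ by $\mu_j$.

We use the exit decomposition at the start of Section 3 for $(Q_j,\mu_j)$ in $\mathbb R^d$. The average of $\langle\|f_R\|_1\rangle$ over $R\in[R_0,2R_0]$ is at most

$$\frac{\chi_j}{R_0}\int|x|Q_j(x)\,dx\le\frac{Cr_j}{R_0}.$$

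This is at most $1/2$ when $R_0$ is a large multiple of $r_j$. Hence $T(r)=\langle w(K\setminus B_r)\rangle$ satisfies $T(r)\le T(r-3R_0)/2$ for $r\ge3R_0$. Thus $T(L/9)$ is smaller than any power of $n$. Averaging again gives $R\in[L/8,L/4]$ with $\langle\|f_R\|_1\rangle\le n^{-10}$.

The ball $B_R$ has the same law on the torus and in $\mathbb R^d$. In each space, $\langle w(K\setminus K_R)\rangle\le n^{-10}\chi$, where $\chi$ is the finite value for that space. So $\chi$, $\kappa$ and $g$ differ between the two spaces by $O(n^{-5})$.

*Step 4: adding the long edges.* The kernel $\beta_cJ_n-Q_j$ has integral $\tau_j$. It lies between $2\tau'/n$ and $C\tau_j/m_j$, where $\tau'=cn^{-\rho}$. Interpolate linearly from $Q_j$ to $\beta_cJ_n-\tau'/n$.

By Lemma 2.1(b), $1/\chi\ge(\tau_j-t)/2$ at time $t$, so $\int\chi\,dt=O(\log\log n)$. Put $u_*=(C/(\tau'm_j))^{1/2}=e^{-\nu j}n^{o(1)}$. By (2.1), we have $\xi\le9\chi g(u_*)$ and $\dot g(u_*)\le18\chi g(u_*)$. Gronwall's inequality and (2.11) give $\int\xi\,dt=o(\gamma)$. Also $\gamma=o(\tau')$, by (2.10). So (2.1), (2.2) and (2.12) show that, at the end of the interpolation,

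$$1/\chi=\tau'+o(\gamma),\qquad g(vu)\sim v\gamma\quad(v=1,2),\qquad\kappa\to\kappa_\infty.\tag{2.13}$$

*Step 5: the weights.* Call the components of this last graph *blobs*. Let $y_i$ and $z_i\le y_i$ be their weights and sizes, multiplied by $u/\chi$. By (2.13),

$$\mathbb E\sum_iy_i\,\frac{\Phi(vy_i)}{v^2}=nu^2\,\frac{g(vu)}v\to\frac12\qquad(v=1,2).$$

Since $y(\Phi(y)-\Phi(2y)/4)\ge c\min(y^2,y^4)$, subtraction gives $\mathbb E\sum\min(y_i^2,y_i^4)\to0$. It follows that $\max y_i\to0$ in probability and $\mathbb E\sum y_i(y_i\wedge1)^2\to1$.

For increasing $G\ge0$, domination gives $\operatorname{Var}\sum y_iG(y_i)\le\mathbb E\sum y_i^2G(y_i)^2$. The same bound holds for the variance of $\sum z_iG(y_i)$. Apply this with $G(y)=y\wedge1$ and with its square. Writing $\omega=nu^2/\chi=1/(2\gamma\chi)\to\infty$, we obtain

$$\sum y_i^3=1+o_{\mathbb P}(1),\qquad\Sigma:=\sum y_i^2=\omega+o_{\mathbb P}(1),\qquad\sum y_iz_i=(\kappa_\infty+o_{\mathbb P}(1))\omega .$$

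The remaining constant kernel $\tau'/n$ joins the blobs as in Theorem 2.6, with $x_i=y_i/\Sigma$ and $q_n=\Sigma^2\chi\tau'/\omega$. Here $\sigma_2=1/\Sigma$ and $\chi\tau'=1+o(1/\omega)$. So the three hypotheses hold in probability. One unit of $x$ corresponds to weight $\Sigma\chi/u=(1+o_{\mathbb P}(1))s_n$. This proves the convergence of the ranked weights.

*Step 6: the sizes.* Condition on the blobs. The breadth-first exploration of [4, Section 3.1] lists them in $x$-biased order, with each component occupying an interval of the list. Realise this order by independent exponential clocks $T_i$ of rates $x_i/\sigma_2=y_i$. Since $\max y_i\to0$, Chebyshev's inequality gives

$$\Sigma^{-1}\sum y_i1_{T_i\le t}\to t,\qquad\Sigma^{-1}\sum z_i1_{T_i\le t}\to\kappa_\infty t$$

in probability, uniformly on compact sets.

The components appear in weight-biased order. Given their weights, the expected total weight preceding a given component is at most the sum of the squared weights divided by its own weight. For the $i$th heaviest component, this bound is tight by Step 5. Hence $|C_i|/w(C_i)\to\kappa_\infty$ for each $i$.

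Since $|C|\le w(C)$, we get $s_n^{-2}\sum_C(|C|-\kappa_\infty w(C))^2\to0$ in probability. Decreasing rearrangement is a contraction of $\ell^2$, so the theorem follows for both rankings. ∎

## 3. Studying the heavy vertices

We start with the *exit decomposition*. Let $K_R$ be the component of the root in the subgraph induced by $B_R$, and put

$$f_R=1_{B_R^c}\sum_{(x,w)\in K_R}w\,Q(\cdot-x).$$

Given $K_R$, its neighbours outside $B_R$ are distributed as the marks of the field $f_R$. By domination, $K\setminus K_R$ is contained in the union of the marked components of a fresh copy of the model.

Let $Z_i(w)=\mathbb E_w[w(K_{r_i/2})]$ in the untruncated model $(\beta J,\mu)$. Clearly $Z_i(w)\le w+Cm_i$. In any model, let $\Gamma(w,w')$ be the integral over $x$ of the probability that two added vertices $(0,w)$ and $(x,w')$ are connected.

**Lemma 3.1.** *In a model with $Q\le2\beta J$ everywhere and $Q\le\beta J$ on $B_{r_i}$,*

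$$\chi(w)\le Z_i(w)(1+Ce^{-i}\chi),\qquad\Gamma(w,w')\le Cm_i+Ce^{-i}Z_i(w)\chi(w').\tag{3.1}$$

*Furthermore,*

$$Z_{i+1}(w)\le Z_i(w)+Cm_i\,\phi^*_{i+1}\big(Ce^{-i}Z_i(w)/m_i\big).\tag{3.2}$$

*Proof.* A vertex $(x,w)\in K_R$ contributes at most $Cw(R-|x|)^{-\alpha}$ to $\|f_R\|_1$. Since $\alpha<1$, averaging over $R\in[r_i/4,r_i/2]$ gives a radius with $\mathbb E_w\|f_R\|_1\le Ce^{-i}Z_i(w)$. The exit decomposition now gives (3.1). In the bound on $\Gamma$, the term $Cm_i$ accounts for $x\in B_R$.

For (3.2), let $B=B_{r_{i+1}/2}$. Inside $B$, the models $(\beta J,\mu)$ and $(Q_{i+1},\mu)$ agree. In the latter, let $X_B(f)$ be the expected weight of the vertices in $B$ whose component contains a mark. This is concave in $f$. For $z\in B$, translation invariance gives $X_B(f)\le X_{2B}(f(\cdot-z))$. The average of these translates of $f$ is at most $\|f\|_1/|B|$ everywhere. Thus

$$X_B(f)\le|2B|\,\phi^*_{i+1}(\|f\|_1/|B|).$$

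Apply this to $f_R$ and use Jensen's inequality. ∎

*Proof of Proposition 2.2.* We prove (i)–(iii) by induction on $j$, together with the bound

$$\phi_j^*\le\phi_j+u_j.\tag{3.3}$$

Assume that these statements hold for all indices smaller than $j$.

*Step 1: saturation.* Let $j_0\le i<j$. Summing the decrease of $1/\chi$ over steps $i,\dots,j-1$ gives $\chi_i(\tau_i-\tau_j)\le1+Ci^{-10}$. Put $u=\phi_j^*(h)$ and $h'=h+(\tau_i-\tau_j)u$. By Lemma 2.1(b) and (3.3), we have $u\le\phi_i(h')+u_i$.

If $\chi_ih'\le u_i$, then $u\le2u_i$. Otherwise,

$$\phi_i(h')\le(1-\chi_i\gamma_i)\chi_ih'\le\chi_ih+(1-ci^{-2})u.$$

In both cases,

$$\phi_j^*(h)\le Ci^2(u_i+e^ih).\tag{3.4}$$

Once the induction is complete, the same argument proves (iv).

*Step 2: the weight gathered inside a ball.* Take $i=j-\lceil4\log j\rceil$. If $i\ge j_0$, then (3.2) and (3.4) give

$$Z_j\le(1+Cj^{-2})Z_{j-1}+Cj^Cm_iu_i.$$

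For the finitely many other $j$, use $Z_j(w)\le w+Cm_j$. Iterating,

$$Z_j(w)\le C_0j^C\Big(w+\max_{j_0\le i\le j}m_iu_i\Big).\tag{3.5}$$

*Step 3: effective weights.* For $1<w\le M_{j+1}$, let $i=i(w)$ be the least index in $[j_0,j]$ with $w\le e^{\nu+1}m_iu_i$. It exists because $b_j\ge\nu j$. By (3.5),

$$e^{-i}Z_i(w)\le\bar Y(w):=C_0i^Ce^{b_i}.$$

So (3.1) gives $\chi(w)\le C\bar Y(w)\chi$ in every model allowed in (i).

The set of weights with $i(w)=i$ has $\mu$-measure at most $C_0\varepsilon(m_iu_i)^{-s}=C_0e^{-\Theta_i-2b_i}$. For $i>j_0$ this follows from $u_i\le u_{i-1}$, and for $i=j_0$ it follows from (2.6). Hence, with suitable constants in the definition of $\bar g_j$,

$$\int_{(1,M_{j+1}]}\bar Y^2\min(1,u\bar Y)\,d\mu\le\bar g_j(u).\tag{3.6}$$

Since $\chi(1)\int w\,d\mu'\le\chi$, the weight-one vertices contribute at most $Cu$ in Lemma 2.1(a) when $\int w\,d\mu'\ge c$. The latter condition holds whenever $\chi\ge\chi_j$ and $\mu'(\{1\})\ge1/2$, and so in every model to which we apply (i). In general, conditioning on the neighbours of the root gives $\chi(1)\le1+\chi\int\min(1,2\beta J)\le C\chi$, with the same conclusion. This proves (i).

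By $(\mathrm H_i)$,

$$e^{-\Theta_i}\min(1,ue^{b_i})\le u^{1/\nu'}e^{-(\nu/\nu'-1)E'}.$$

For small $\varepsilon$, the last factor absorbs $C_0$. So $\xi_j\le e^{-(\nu-1)j}+j^Ce^{-(\nu/\nu'-1)j}\le j^{-10}$, as $j_0$ is large.

*Step 4: the insertion.* For a new weight $w\in(M_j,M_{j+1}]$, we have $\bar Y(w)\ge we^{-j}\ge e^{\nu j}$. So (3.6) gives

$$I:=\int_{(M_j,M_{j+1}]}\bar Y^2\,d\mu\le e^{-j}\xi_j.$$

Also, by (3.1), any two new weights satisfy $\Gamma_j(w,w')\le Ce^j\bar Y(w)\bar Y(w')$.

Split a self-avoiding path at the new vertices that it visits. By the BK inequality, the insertion increases $\chi$ by at most

$$\sum_{r\ge1}\int\chi_j(w_1)\Gamma_j(w_1,w_2)\cdots\Gamma_j(w_{r-1},w_r)\chi_j(w_r)\,d\mu^{\otimes r}\le e^j\sum_{r\ge1}(Ce^jI)^r\le C\xi_j\chi_j,$$

where the integrals are over new weights.

To prove (3.3), regard every vertex of weight above $M_j$ as marked. This gives $\phi_j^*\le\phi_j+\int_{w>M_j}\chi_j(w)\,d\mu$. Since $\chi_j(w)$ is concave and $s>1$, the integral is at most a constant times its part over $(M_j,M_{j+1}]$. So it is at most $Ce^je^{-\nu j}I\le e^{-\nu j}\le u_j$.

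*Step 5: the flow.* By Lemma 2.1(b), $1/\chi\ge\tau_j(3/4-Cj^{-10}-1+e^{-1})\ge c\tau_j$ during the flow. Its density $D$ is at most $C/m_j$. So (2.1) and (i) give $\xi\le C\xi_j$, which completes (ii).

By (2.1) and Lemma 2.1(d), during step $j$ the value $g(u_j)$ rises by at most $Ce^{-j}\xi_j$. It therefore falls by at most $Ce^{-j}\xi_j+Ce^j\gamma_j^2$. This is the first claim of (iii). In particular $u_{j+1}<u_j$, so

$$\gamma_{j+1}/u_{j+1}\ge g_{j+1}(u_j)/u_j\ge(1-Cj^{-2})\gamma_j/u_j.$$

This gives $a_{j+1}\ge a_j-Cj^{-2}$. Finally, $g_{j+1}(e^{-\nu(j+1)})\le Ce^{-j}\xi_j<\gamma_{j+1}$, so $b_{j+1}\ge\nu(j+1)$. ∎

The next lemma gives the matching lower bound on the effect of heavy vertices.

**Lemma 3.2.** *Under the assumptions of Proposition 2.2, let $j_0\le i\le N$ and $i\le j\le N+1$. Suppose that $b\le b_l$ for all $l\in[i,j]$, and that $E+si-(2-s)b\le j$. Then $u_j\le100j^2e^{-b}$.*

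*Proof.* Put $y=j^{-2}e^b$, and let $f$ be the uniform field on $B_{r_i}$ with $\|f\|_1=y$. Then $\|f\|_\infty\chi_i\le u_i$. Since $1-e^{-f(C)}\ge f(C)e^{-\|f\|_\infty w(C)}$, (1.4) gives

$$X_i(f)\ge y\phi_i'(\|f\|_\infty)\ge(1-Ci^{-2})y\chi_i.$$

In step $l$, apply (2.3) with $u=u_l$, noting that $y\chi/(u_lm_l)\le Cye^{-b_l}\le Cl^{-2}$. The insertion does not decrease $X(f)$. So $X(f)/\chi$ falls by at most $Cyl^{-2}$ in step $l$. As $j_0$ is large,

$$X_j(f)\ge\tfrac34y\chi_j.\tag{3.7}$$

Suppose for a contradiction that $u_jy>100$. Write $\chi=\chi_j$ and $\gamma=\gamma_j$, and put $T=\chi/u_j<y\chi/100$.

Let $w=Cye^i$, with $C$ large enough that $wQ_j\ge f$ and, by (2.6), $w\ge1$. The hypotheses give $b\le b_i\le\nu\Theta_i\le\nu j$, so $2w\le M_j$. They also give

$$\mu((w,2w])\ge cj^{-2(2-s)}e^{-j}y^{-2}\ge\pi:=40\gamma/y^2 .$$

Select, by independent thinning, a Poisson set of vertices of spatial density $\pi$ with weights in $(w,2w]$. Primes refer to the graph $G'$ obtained by deleting them. We bound $\chi-\chi'$ in two ways.

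Only components containing a selected vertex contribute to $\chi-\chi'$. Split them according to whether their weight exceeds $T$. By (1.4),

$$\chi-\chi'\le3\chi^2\gamma+\pi T^2<4\chi^2\gamma.\tag{3.8}$$

For the other bound, let $\Xi=\sum w(C)(1-e^{-f(C)})$, summed over the components of $G'$ of weight at most $T$. The quantity $y\chi-X(f)=\mathbb E\sum_Cw(C)\Phi(f(C))$ decreases when vertices are deleted. So (3.7), (3.8) and (1.4) give

$$\mathbb E\Xi\ge X_j(f)-y(\chi-\chi')-3y\chi^2\gamma\ge y\chi/2.$$

Since $wQ_j\ge f$, we may thin the edges of a selected vertex at $z$ so that their endpoints are the marks of the field $f(\cdot-z)$. Condition on $G'$, and take distinct components $C,C'$ of weight at most $T$. The number of selected vertices joined to both by retained edges is Poisson. Its mean is at most $\pi yT\le1$, so it is positive with probability at least half its mean. Summing $w(C)w(C')$ over these pairs, per unit volume, gives

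$$\chi-\chi'\ge\frac\pi2\,\mathbb E[\Xi^2-T\Xi]\ge\frac\pi2\cdot\frac12\cdot\frac{49}{100}\,y^2\chi^2>4\chi^2\gamma .$$

This contradicts (3.8). ∎

*Proof of Proposition 2.3.* In this proof, implied constants depend on $j_0$ but not on $\varepsilon$. The case $j=j_0$ is (2.6). By Proposition 2.2(iii),

$$a_{l'}\ge a_l-1\quad\text{for }l'\ge l,\qquad\text{and}\qquad a_l\ge-O(1).\tag{3.9}$$

We have $\gamma_j=g_j(u_j)\le C\bar g_{j-1}(u_j)$. Looking at the largest term of $\bar g_{j-1}$, either $a_j=O(\log j)$, or there is $i<j$ with

$$\Theta_i\le j+O(\log j),\qquad a_j\le F_i+O(\log j).\tag{3.10}$$

This gives the upper bound on $a_j$ in (2.5).

For the lower bound, let $\delta=\max_{j_0\le l\le l'\le j}(b_l-b_{l'})$. We claim that for $i<j$ and $l\le j$,

$$a_l\ge F_i-\max\{(1-\lambda/k)\delta,\ p(\Theta_i-l)\}-O(\log j).\tag{3.11}$$

Let $r=\lceil\max\{\delta/k,(\Theta_i+1-l)/\lambda\}\rceil$. It suffices to show that $a_l\ge F_i-(k-\lambda)r-O(\log j)$.

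If $i-r<j_0$, this follows from (3.9) and the identity $F_i=(k-\lambda)i-(3-s)a_i-E$.

Otherwise, put $i'=i-r$ and $b=b_i-kr-1$. Then $b\le b_{l'}$ for $l'\in[i',i]$ by (3.9), and for $l'\in[i,j]$ by the definition of $\delta$. Also,

$$i'\le\Theta_{i'}\le\Theta':=E+si'-(2-s)b=\Theta_i-\lambda r+2-s\le l.$$

Apply Lemma 3.2 to the indices $i'$ and $\lceil\Theta'\rceil$. With (3.9), it gives

$$a_l\ge b-\Theta'-O(\log j)=F_i-(k-\lambda)r-O(\log j).$$

This proves (3.11).

Now let $l\le l'\le j$. Combine the alternative (3.10) at $l'$ with (3.11), to get

$$a_{l'}-a_l\le\max\{(1-\lambda/k)\delta,\ p(l'-l)\}+O(\log j).$$

We have $b_l-b_{l'}=a_{l'}-a_l-k(l'-l)$ and $p<k$. Hence $\delta\le(1-\lambda/k)\delta+O(\log j)$, and so $\delta=O(\log j)$. Taking $l=j$ in (3.11) completes the proof. ∎

## 4. Proof of Lemma 2.4

Implied constants depend on $j_0$ and $C_0$, but not on $\varepsilon$, until the last paragraph.

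We first remove $E$ by a translation. Put $\theta=j+E'$ and $A_0=(\nu-1)E'$, and define

$$a(\theta)=a_j+A_0,\qquad\Theta(\theta)=\Theta_j+E',\qquad F(\theta)=F_j+A_0.$$

By the choice of $E'$,

$$\Theta=\lambda\theta+(2-s)a,\qquad F=(k-\lambda)\theta-(3-s)a=p\Theta-qa.$$

So (2.5) implies that

$$\Big|a(\theta)-\max\Big\{A_0,\ \max_{\theta'<\theta}\min\big(F(\theta'),\,p\theta-qa(\theta')\big)\Big\}\Big|\le C_0\log\theta.\tag{4.1}$$

Let $U=(4-s)/(k-\lambda)$, and note that $(k-\lambda)(P-U)=\Lambda-1>0$. Call a pair $(T,A)$ *good* if $A\ge A_0$, $T\le UA$, and

$$F(\theta)\le A\ \text{ for }\theta<T,\qquad a(\theta)\ge A-C_0\log\theta\ \text{ for }\theta\ge T.$$

Since $E'=UA_0-E/(k-\lambda)$, the pair $(E'+j_0,A_0)$ is good for small $\varepsilon$. We show that each good pair determines one period of the staircase and produces a new good pair. For a finite sequence, the argument stops at its last index.

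*Step 1: one period.* Let $(T,A)$ be good, put $\ell=\log A$, and define

$$\mathcal A_A(\theta)=\min\{\Lambda A,\max(A,p\theta-qA)\},\qquad\mathcal F(\theta)=(k-\lambda)\theta-(3-s)\mathcal A_A(\theta).$$

The corners of $\mathcal A_A$ are at $PA$ and $VA$. The function $\mathcal F$ increases up to $PA$, where it equals $\Lambda A$. On $[PA,VA]$ its slope is $p(\lambda-3+s)$, which is negative; this is where $s<2-\rho$ is used. It then increases again and returns to $\Lambda A$ at $U\Lambda A$. In particular, $V<U\Lambda$.

Let $\theta\in[T,U\Lambda A]$. In (4.1), the terms with $\theta'<T$ are at most $A$. The other terms are at most $p\theta-qA+O(\ell)$. So

$$a(\theta)\le\max(A,p\theta-qA)+O(\ell),$$

and hence $a=A+O(\ell)$ on $[T,PA]$. Taking $\theta'$ to be the last index not exceeding $PA$ gives $a\ge\mathcal A_A-O(\ell)$. Thus $F\le\mathcal F+O(\ell)\le\Lambda A+O(\ell)$, and (4.1) then gives $a\le\Lambda A+O(\ell)$. Altogether,

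$$a=\mathcal A_A+O(\ell)\quad\text{and}\quad F=\mathcal F+O(\ell)\qquad\text{on }[T,U\Lambda A].\tag{4.2}$$

*Step 2: the errors do not accumulate.* Fix $V'\in(V,U\Lambda)$, and put

$$T'=V'A,\qquad A'=\max_{\theta<T'}F(\theta).$$

By (4.2), $A'=\Lambda A+O(\ell)$, and the maximum is attained at some $\theta_*=PA+O(\ell)$. Recall that $A\ge A_0$ is large. For $\theta\ge T'$,

$$p\theta-qa(\theta_*)\ge(pV'-q)A-O(\ell)>A'.$$

Taking $\theta'=\theta_*$ in (4.1) gives $a(\theta)\ge A'-C_0\log\theta$, with the original constant $C_0$. Also $T'\le UA'$. So $(T',A')$ is good.

*Step 3: conclusion.* We obtain good pairs $(T_r,A_r)$ with $A_{r+1}=\Lambda A_r+O(\log A_r)$, and (4.2) holds on each $[T_r,T_{r+1}]$. In particular,

$$a(\theta)\ge\theta/P-O(\log\theta).$$

The second inequality of $(\mathrm H_j)$ says that $(\nu'-1)\Theta-F\ge0$. The left side increases with $a$. At $a=\theta/P$ it equals $((\nu'-1)V-\Lambda)\theta/P$, a positive multiple of $\theta$. Since $\theta\ge E'$ is large, the inequality holds.

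If the sequence is infinite, summing the errors gives $A_r=A_*\Lambda^r+O(\log A_r)$ for some $A_*>0$. So $a(\theta)=\mathcal A(\theta)+O(\log\theta)$. Undoing the translation costs only a constant depending on $\varepsilon$. ∎

## Appendix A. Technical results

*Proof of Lemma 2.1.* (a) Let $h=u/\chi$, and call a vertex of weight $w$ *heavy* if $h\chi(w)>1$. Let $S'$ be the total weight of the vertices joined to the root by a path with no heavy vertex, endpoints included. Then

$$\Phi(hS)\le h(S-S')+h^2S'^2.$$

For each vertex counted by $S-S'$, some heavy vertex has disjoint paths to it and to the root. For each pair counted by $S'^2$, some vertex that is not heavy has disjoint paths to both members and to the root. Paths of length zero are allowed. The Mecke formula and the BK inequality give

$$\langle\Phi(hS)\rangle\le\int\min\{h\chi(w)^2,h^2\chi(w)^3\}\,d\mu'.$$

Dividing by $u\chi$ proves (a).

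(b) Explore the enlarged component in generations of old components, each generation being joined to the previous one by new edges. By domination, the expected weight is multiplied by at most $\|\Delta\|_1\chi$ in each generation. Summing the geometric series proves the first claim.

For the second claim, mark vertices with the constant field $h$, and condition on the $Q$-component $K$ of the root. Given also the marked $Q'$-graph outside $K$, consider the new edges from $K$ to marked components. Their absence has probability $e^{-H}$, where $H$ is their total intensity. By domination, $\mathbb E[H\mid K]\le S\|Q'-Q\|_1\phi_{Q'}(h)$. By Jensen's inequality, the $Q'$-component of the root is unmarked with conditional probability at least $\exp\{-hS-S\|Q'-Q\|_1\phi_{Q'}(h)\}$. This proves the claim.

(c) Add two vertices $(0,w)$ and $(x,w')$, with components $K$ and $K'$, and define

$$[F,G]=\iiint ww'D(x)\,\mathbb E\big[F(K)G(K')1_{K\ne K'}\big]\,dx\,d\mu'\,d\mu',\qquad\Delta(F,G)=\langle F\rangle\langle G\rangle-[F,G].$$

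By domination, $\Delta(F,G)\ge0$ whenever $F,G\ge0$ and $G$ is increasing. By bilinearity,

$$0\le\Delta(F,G)\le\Delta(F_1,G_1)\tag{A.1}$$

whenever $0\le F\le F_1$ and both $G$ and $G_1-G$ are non-negative and increasing.

Edges arrive at rate $ww'D(x-x')$. Summing the increments due to merging components gives

$$\dot\chi=[S,S],\qquad\frac d{dt}\langle|K|\rangle=[|K|,S],\qquad\dot\chi^0=[|K|,|K|],\qquad\dot\phi(h)=[Se^{-hS},1-e^{-hS}].$$

Thus $\Delta(S,S)=\xi\chi^2\ge0$, and (2.2) follows from (A.1).

Let $T=\sqrt{m\chi}$ and $z=\langle S\min(1,S/T)\rangle/\chi$. The Harris–FKG inequality gives

$$[S,S]\ge[S\wedge T,S\wedge T]\ge\langle S\wedge T\rangle^2-\frac1m\langle S(S\wedge T)^2\rangle\ge\chi^2\big((1-z)^2-z\big).$$

So $\xi\le3z$, and the first part of (2.1) follows from (1.4).

By (A.1), $\dot\phi=\phi\phi'-\theta h\xi\chi^2$ for some $\theta\in[0,1]$. Differentiating the identity $\phi(u/\chi)=u(1-\chi g)$ gives

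$$\dot g=-\chi g\,(1-\phi'/\chi)+\xi\,(\chi g+\theta-\phi'/\chi).$$

With (1.4), this proves the second part of (2.1).

For (2.3), let $T=\chi/u$, and let $f_x(K)$ be the value of $f$ on the translate $K+x$. Put $G_x=1-e^{-f_x}$. Then $X(f)=\int\langle G_x\rangle\,dx$, and

$$\dot X(f)=\int[G_x,S(1-G_x)]\,dx\ge\int[G_x,S\wedge T]\,dx-T\int[G_x,G_x]\,dx.$$

By domination and $D\le1/m$, the last integral is at most $X(f)^2/m$. By (A.1),

$$\int\Delta(G_x,S\wedge T)\,dx\le\int\Delta(f_x,S)\,dx=y\xi\chi^2.$$

Finally, $\langle S\wedge T\rangle\ge\chi-3\chi^2g(u)$ and $X(f)\le y\chi$. Hence

$$\dot X(f)\ge\chi X(f)-y\chi^2\Big(\xi+3\chi g(u)+\frac{y\chi}{um}\Big).$$

Since $\dot\chi\le\chi^2$, this gives (2.3).

(d) Each of $\phi(h)$, $h\chi-\phi(h)$, $\kappa\chi$ and $(1-\kappa)\chi$ is the density of a non-negative superadditive function of components. So each increases when vertices are added. It follows that $\kappa$ changes by at most $\xi$, and that $\phi(u/\chi)/u=1-\chi g(u)$ does too. Hence $g(u)$ changes by at most $2\xi/\chi$. ∎
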